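\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ul}{u_{\mathrm{lin}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\lessapprox}

\title{On the golden ratio threshold for a derivative-type semilinear wave equation: global existence without symmetry in six space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small data problem for $u_{tt}-\Delta u=|u_t|^p$ with no symmetry assumption. Our main result is that in six space dimensions small, smooth and compactly supported data give a global solution whenever $p>(1+\sqrt5)/2$. For $p<2$ the nonlinearity is too rough for Strichartz estimates to control $u_t$ in $L^\infty_x$. We control $u_t$ along light rays instead, using that the singularities of $|u_t|^p$ lie on a thin set. The golden ratio, which exceeds the Glassey exponent $7/5$, is the sharp threshold for the resulting estimate. Together with simpler cases of the argument, this determines the threshold for that estimate in every dimension $n\geqslant4$ except $n=7$.

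\medskip
\noindent\textbf{AMS Classification (2020)} 35L05, 35L71, 35B33, 35A01, 42B37
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem with \emph{derivative-type nonlinearity}
\begin{equation}\label{CP}
\begin{cases}
u_{tt}-\Delta u=|u_t|^p,& x\in\R^n,\ t>0,\\
u(0,x)=\ep u_0(x),\quad u_t(0,x)=\ep u_1(x),& x\in\R^n,
\end{cases}
\end{equation}
where $p>1$, $u_0,u_1\in C_0^\infty(\R^n)$ and $\ep>0$ is small. Glassey \cite{G} conjectured that global existence holds exactly when $p$ exceeds
\[
p_{\mathrm{Gla}}(n):=\frac{n+1}{n-1}.
\]

We recall what is known. John \cite{J} proved blow-up for $n=3$, $p=2$, and Sideris \cite{Si} constructed global radial solutions for $n=3$, $p>2$. Global existence for general data in dimensions two and three is due to Hidano and Tsutaya \cite{HT} and to Tzvetkov \cite{Tz}. Zhou \cite{Z} proved blow-up for $p\leqslant p_{\mathrm{Gla}}(n)$ in all dimensions. For $n\geqslant4$, Hidano, Wang and Yokoyama \cite{HWY} obtained global radial solutions for $p_{\mathrm{Gla}}(n)<p<n/(n-2)$. More recently, Chen and Palmieri \cite{CP} multiplied the critical power by a modulus of continuity and identified the Dini condition as the threshold for radial data in dimension three. Shao \cite{Sh} extended this criterion to further nonlinearities and to exterior domains.

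For $n\geqslant 4$ and general data, the existence results need a sufficiently smooth nonlinearity \cite{Kl,FW,Sh}. To our knowledge none of them covers a power $p<2$; see the account in \cite{DLW}. The obstacle is the zero set of $u_t$. Across it, $|u_t|^p$ has in general fewer than $p+\frac12$ derivatives in $L^2$, however smooth $u_t$ is. This limitation is well known for composition operators \cite{BM,O,Ka} and for evolution equations \cite{PT}. On the other hand, a Strichartz bound in $L^2_tL^\infty_x$ requires at least $\frac{n-1}2$ derivatives. For $n=6$ and $p<2$ the two requirements are incompatible, so that this approach does not even give local solutions.

Our goal is to overcome this obstacle, and to find the power at which the zero set really begins to matter. Put
\[
\varphi:=\frac{1+\sqrt5}2,\qquad
p_*(n):=\begin{cases}5/3&\text{if } n=4,\\ \varphi&\text{if } n=5,6,\\ \frac14\big(n+1+\sqrt{(n+1)(n-7)}\big)&\text{if } n\geqslant8.\end{cases}
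\]
We prove global existence for $p>p_*(n)$ (Theorem \ref{Thm-GE}), with an estimate along light rays which fails below $p_*(n)$ (Theorem \ref{Thm-F}). The golden ratio has a simple heuristic meaning. If $u_t$ vanishes on a piece of a null plane, the nonlinearity emits a pulse of thickness $1/T$ and height $T^{-p}$. This pulse does not decay before time $T$, so its nonlinear effect has size $T^{1-p(p-1)}$.

The core of the paper is the case $n=6$, $\varphi<p<2$. There we replace the $L^1_tL^\infty_x$ norm of the potential $|u_t|^{p-1}$ by the best constant in a weighted $L^2$ estimate for waves. The half derivative that is missing in $L^2$ is recovered from the fact that $|u_t|^p$ has almost $p+1$ derivatives in $L^1$. Since the wave group is unbounded on $L^1$ and the potential is rough, this information has to be carried along light rays by a pointwise inequality, and then paired with the energy flux through light cones.

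Several tools are borrowed. We use Klainerman's vector fields \cite{Kl}, in the form of finite differences; functions of bounded $2$-variation as in \cite{HHK}; Strichartz estimates on angular sectors \cite{KT,KlT}; the parabolic angular decomposition of \cite{SSS}; and a Whitney decomposition in the angle as in \cite{TVV}. Lemma \ref{Lem-zero} is a localized relative of the results in \cite{BM,O,Ka}. For quadratic nonlinearities, the idea of going below the $L^\infty$ Strichartz threshold through transversality appears in Tataru's work \cite{Ta}.

\paragraph{Notation} We write $m:=\frac{n-1}2$, $F(y):=|y|^p$, $\Box:=\partial_t^2-\Delta$, $\partial:=(\partial_t,\nabla)$, and $\ul$ for the solution of $\Box u=0$ with data $(u_0,u_1)$. A \emph{free wave} is a function $e^{-it|D|}f$. Points of space-time are denoted by $X,Y$, and $\fint$ is an average. For dyadic $T\geqslant1$ we set $I_T:=\{t:T\leqslant1+|t|<2T\}$. Constants in $\lesssim$ and $\approx$ may depend on $n,p,u_0,u_1$, but never on $\ep$, on a time or frequency scale, or on the index of an iterate.

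\section{Main results}

We first name the estimate whose range of validity we determine. Let $q_p:=\max\{1,p-1\}$.

\begin{defn}
A family $u^\ep$ of global weak solutions of \eqref{CP} satisfies the \emph{ray estimate} if, for all small $\ep$, all dyadic $T\geqslant1$, all $\omega\in\mathbb S^{n-1}$ and almost all $x$,
\begin{equation}\label{ray}
\Big(\frac1T\int_{T-1}^{2T-1}\big|\partial(u^\ep-\ep\ul)\big|^{q_p}(t,x+t\omega)\,dt\Big)^{1/q_p}\leqslant C\ep^p\,T^{-\frac1{p-1}}.
\end{equation}
\end{defn}

The rate $T^{-1/(p-1)}$ is the one at which $|u_t|^{p-1}$ just fails to be integrable along a light ray.

\subsection{Failure of the ray estimate for small powers}

\begin{theorem}\label{Thm-F}
Let $n\geqslant4$. Assume that $1<p<\varphi$, or that $p>1$ is not an even integer and $m-p>1/q_p$. Then there are $u_0,u_1\in C_0^\infty(\R^n)$ for which no family of global weak solutions with $\ep^{-1}u_t^\ep\to\partial_t\ul$ in $L^p_{\mathrm{loc}}$ satisfies the ray estimate.
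\end{theorem}

For $n\geqslant8$ the number $p_*(n)$ is the larger root of $(m-p)(p-1)=1$. Hence, for $n\geqslant5$, $n\neq7$, the theorem covers every $p\in(1,p_*(n))$ other than the even integers. For $n=7$ it covers $1<p<2$.

\subsection{Global existence}

\begin{theorem}\label{Thm-GE}
Let $n=6$ and $p>\varphi$. For all $u_0,u_1\in C_0^\infty(\R^n)$ there is $\ep_0>0$ such that, for $0<\ep\leqslant\ep_0$, problem \eqref{CP} has a global solution $u^\ep\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$ with the following properties.
\begin{enumerate}
\item[(i)] It scatters in the energy norm, and $\ep^{-1}u_t^\ep\to\partial_t\ul$ in $L^p_{\mathrm{loc}}$.
\item[(ii)] The family $u^\ep$ satisfies the ray estimate.
\item[(iii)] It is unique among solutions with $\|u\|_E<\infty$ and $\||u_t|^{p-1}\|_K\leqslant c_0$, where $c_0>0$ is a constant and the norms are those of Definition \ref{Def-norms}. It coincides with every local solution such that $\partial u\in C_tL^2_x$ and $u_t\in L_t^{p-1}L_x^\infty$, in particular with every classical solution.
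\end{enumerate}
The same holds for every $n\geqslant4$, $n\ne7$, if $p>p_*(n)$, and for $n=7$ if $p\geqslant3$.
\end{theorem}

\begin{remark}
Theorems \ref{Thm-F} and \ref{Thm-GE} show that $p_*(n)$ is the threshold for the ray estimate when $n\geqslant5$, $n\ne7$, and $p_*(n)>p_{\mathrm{Gla}}(n)$ in all these dimensions. For $n=4$ we have $p_*=p_{\mathrm{Gla}}$, and sharpness follows from \cite{Z}.
\end{remark}

\begin{remark}
Theorem \ref{Thm-F} is not a blow-up theorem. We do not decide whether solutions of another kind exist for $p_{\mathrm{Gla}}(n)<p\leqslant p_*(n)$. We also do not treat $n=7$ with $2\leqslant p<3$.
\end{remark}

\section{Failure of the ray estimate}

Suppose that a family as in Theorem \ref{Thm-F} satisfies \eqref{ray}. Let $v:=\partial_t\ul$, and let $U$ solve $\Box U=F(v)$ with zero data. Then $\ep^{-p}(u^\ep-\ep\ul)\to U$ as distributions. Since \eqref{ray} is a convex condition, $\partial U$ satisfies it with right-hand side $CT^{-1/(p-1)}$. For every free wave $z$,
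\begin{equation}\label{test}
\int(U_t-i|D|U)\,\bar z\,(t,x)\,dx=\int_0^t\!\!\int F(v)\,\bar z\,dx\,dt'.
\end{equation}
We shall use one elementary fact. Let $\hat\phi\in C_0^\infty((0,\infty))$ and let $g$ be smooth with bounded derivatives. As $\lambda\to\infty$,
\begin{equation}\label{atom}
\lambda^p\int F(g(y/\lambda))\,\overline{\phi(y)}\,dy\longrightarrow c_p\,|g'(0)|^p\,\mathbf 1_{\{g(0)=0\}}\int\overline{\hat\phi(\sigma)}\,\sigma^{-p-1}d\sigma,
\end{equation}
and the left-hand side is $O(\|g\|^p_{C^{\lceil p\rceil}})$. To see this, subtract from $F\circ g$ its Taylor polynomial of degree $\lceil p\rceil-1$, which $\phi$ annihilates, and use dominated convergence. The constant $c_p$ comes from the Fourier transform of $|y|^p$. It is nonzero unless $p$ is an even integer.

\subsection{Proof of Theorem \ref{Thm-F} for $p<\varphi$}

Choose the data so that $\ul=\frac12(t-x_1)^2$ near the origin. Let $z(0,x)=\phi(\lambda x_1)b(x')$, where $0\not\equiv\hat\phi\geqslant0$ is as above and $b\geqslant0$ is a Schwartz function with $b(0)>0$. Then $z=\Phi_\lambda(t,\lambda(x_1-t),x')$. For $0\leqslant t\leqslant2\lambda$ the functions $\Phi_\lambda(t,\cdot,\cdot)$ are bounded in the Schwartz space and have vanishing moments in the first variable. For fixed $t$ they converge to $\phi\otimes b$.

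All derivatives of $v$ are $O(\langle t\rangle^{-m})$, and $mp>1$. So dominated convergence applies in $(t',x')$, and \eqref{atom} shows that the right-hand side of \eqref{test} is $(c+o(1))\lambda^{-p-1}$, uniformly for $\lambda-1\leqslant t\leqslant2\lambda-1$. Here $c$ is a nonzero multiple of the integral of $|\partial_1v|^pb$ over $\{v=0,\ x_1=t>0\}$, so $c\neq0$.

The Riesz transforms of $z$ have the same form as $z$. Hence the left-hand side of \eqref{test} is bounded by $C\int|\partial U|\langle\lambda(x_1-t)\rangle^{-2}\langle x'\rangle^{-n}dx$. Averaging in $t$ and using the ray estimate with $T=\lambda$, $\omega=e_1$, we find $\lambda^{-p-1}\lesssim\lambda^{-1-1/(p-1)}$. This forces $p(p-1)\geqslant1$, a contradiction.

\subsection{Proof of Theorem \ref{Thm-F} for $m-p>1/q_p$}

The function $((1-t)^2-|x|^2)(x_1+1-t)^{-(n+1)/2}$ solves the wave equation near $(0,e_1)$. We choose the data so that $v$ equals it there; this amounts to prescribing $u_1$ and $\Delta u_0$ near $e_1$. Then $v$ vanishes to exactly first order on an open piece of the cone $|x|=1-t$.

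Let $z(1,x)=\lambda^n\phi(\lambda x)$, where $0\not\equiv\hat\phi\geqslant0$ is smooth, radial and supported in $1<|\xi|<2$. The function $F(v)$ lies in the Zygmund class of order $p$, and $\|z(t)\|_{L^1}\lesssim\langle\lambda(1-t)\rangle^m$. Thus $\int F(v)\bar z\,dx=O(\lambda^{-p}\langle\lambda(1-t)\rangle^m)$. For fixed $t<1$, stationary phase expands $z$ in terms
\[
\lambda^{m+1-l}|x|^{-m-l}\,\Phi_l(\lambda(|x|+t-1)),\qquad l=0,1,\dots,
\]
where $\hat\Phi_l\in C_0^\infty((0,\infty))$ and $\hat\Phi_0$ has constant argument. By \eqref{atom} and dominated convergence, \eqref{test} equals $(c+o(1))\lambda^{m-p}$ with $c\ne0$ when $|t-1|\leqslant1/\lambda$. On the other hand, by H\"older's inequality and the ray estimate, the mean of the left-hand side of \eqref{test} over these $t$ is $O(\lambda^{1/q_p})$. Hence $m-p\leqslant1/q_p$, a contradiction. \qed

\section{Existence results}\label{Sec-ex}

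The equation is invariant under $t\mapsto-t$, and we solve it for all $t\in\R$. All the solutions below are supported in a region $|x|\leqslant|t|+C$.

\begin{defn}\label{Def-norms}
For a right-continuous $z:\R\to L^2$, let $\|z\|_V$ be the norm given by
\[
\|z\|_V^2:=\sup_t\|z(t)\|_2^2+\sup_{t_0<\dots<t_N}\sum_l\big\|e^{it_{l+1}|D|}z(t_{l+1})-e^{it_l|D|}z(t_l)\big\|_2^2 .
\]
For real $u$ and for a weight $b$ put
\[
\|u\|_E:=\|u_t-i|D|u\|_V,\qquad \|b\|_K:=\sup_{\|z\|_V\leqslant1}\iint|b|\,|z|^2\,dx\,dt .
\]
\end{defn}

We use four properties of these norms.

\begin{itemize}
\item[(V1)] If $|\Box u|\leqslant|f|+|bz|$, then $\|u\|_E\lesssim\|\partial u(t_0)\|_2+\|f\|_{L^1L^2}+\|b\|_K\|z\|_V$. This follows by testing Duhamel's formula against piecewise free waves.

\item[(V2)] Let $\|z\|_*=\|N_t(z(t))\|_{L^q_t}$, with $q\geqslant2$ and seminorms $N_t$. Suppose that $\|z\|_*\leqslant A\|z(0)\|_2$ for free waves and $\|z\|_*\leqslant B\|z\|_{L^\infty L^2}$ for all $z$. Then $\|z\|_*\lesssim A\log(2+B/A)\|z\|_V$. Indeed, if $\|z\|_V\leqslant 1$ then $z=\sum_{l\geqslant0}z_l$, where $z_l$ is piecewise free on $O(4^l)$ intervals and is $O(2^{-l})$ in $L^\infty L^2$; see \cite[Section 2]{HHK}.

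\item[(V3)] For every $\omega$ and almost every $x$ we have $\int|b|(t,x+t\omega)\,dt\leqslant\|b\|_K\leqslant\|b\|_{L^1L^\infty}$. For the first inequality, take $z=e^{-it|D|}(e^{i\Lambda x\cdot\omega}g)$, let $\Lambda\to\infty$ and apply Fatou's lemma.

\item[(V4)] The part of $z$ with $|\tau+|\xi||\gtrsim k$ has $L^2_{t,x}$ norm $\lesssim k^{-1/2}\|z\|_V$. This holds because $f=e^{it|D|}z$ satisfies $\int\|f(t+\sigma)-f(t)\|_2^2\,dt\leqslant|\sigma|\,\|z\|_V^2$.
\end{itemize}

Define the Picard iterates by $u^0=\ep\ul$ and $\Box u^{j+1}=F(u_t^j)$, with the data of \eqref{CP}. Put $w^j:=u^j-\ep\ul$. We shall prove, uniformly in $j$, that
\begin{equation}\label{goal}
\big\||\partial w^j|^{p-1}\big\|_K\lesssim\ep^{p(p-1)},\qquad\text{and, if }p<2,\qquad\|\mathbf 1_{I_T}\partial w^j\|_K\lesssim\ep^pT^{1-\frac1{p-1}}.
\end{equation}

This implies Theorem \ref{Thm-GE}. We have $|\partial\ul|\lesssim\langle t\rangle^{-m}$ and $m(p-1)>1$, so $\||u_t^j|^{p-1}\|_K\lesssim\ep^{p-1}$. By (V1) and $|F(y)-F(y')|\leqslant p(|y|^{p-1}+|y'|^{p-1})|y-y'|$, the iteration contracts in $\|\cdot\|_E$. The limit $u=\ep\ul+w$ solves \eqref{CP}, satisfies $\|w\|_E\lesssim\ep^p$, and inherits \eqref{goal} by Fatou's lemma. Functions of finite $2$-variation have limits at infinity, which is scattering. Also $\iint|w_t|^{p+1}\lesssim\ep^{p(p+1)}$, which completes (i). Property (ii) follows from (V3). Property (iii) follows from the same difference estimate, applied on short time intervals for its second assertion.

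\subsection{Proof of Theorem \ref{Thm-GE} for $p\geqslant3$}

By assumption there is $s$ with $\frac n2-\frac1{p-1}<s<p+\frac12$. Since $n\geqslant4$ and $p-1\geqslant2$, the Strichartz estimates \cite{KT} give $\|e^{-it|D|}f\|_{L^{p-1}L^\infty}\lesssim\|f\|_{H^s}$. Kateb's theorem \cite{Ka} states that $\||f|^p\|_{H^s}\lesssim\|f\|_\infty^{p-1}\|f\|_{H^s}$ for real $f$ and $0<s<p+\frac12$. Therefore $\partial w^j=O(\ep^p)$ in $L^\infty H^s\cap L^{p-1}L^\infty$ by induction, and \eqref{goal} follows.

\subsection{Linear estimates}

From now on $4\leqslant n\leqslant6$ and $p_*(n)<p<3$. Fix $s$ slightly smaller than $\min\{\frac n2,p+\frac12\}$, or slightly smaller than $\frac n2$ if $p=2$. Then $(s-\frac12)(p-1)>1$, so we can fix $\beta$ with
\begin{equation}\label{beta}
\frac{s+\frac12}p<\beta<s-\frac12 .
\end{equation}
In particular $\beta(p-1)>1$. We have $s>m$ unless $n=6$ and $p<2$. In that case we take $\beta=\varphi$.

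We also fix a small $\eta>0$, and then a large dyadic $\lambda_0$; the number $\ep$ is chosen last. At frequency $\lambda$, the notation $A\la B$ means $A\leqslant C_\eta\lambda^{C\eta}B$ with $C$ independent of $\eta$. An error is \emph{negligible} if it is $O(\lambda^{-N})$ for every $N$, times the size of the functions involved. Such errors are omitted from the formulas.

Let $G$ be the group generated by the Poincar\'e transformations and the dilations, and let $|g|$ be the distance from $g$ to the identity in a right-invariant metric. The letter $Z$ denotes one of the usual generators (translations, rotations, boosts, scaling), and $\Gamma^l$ a product of at most $l$ of them. Put $u^g:=c_g^{-2}u\circ g$, where $c_g$ is the dilation factor, so that $\Box u^g=(\Box u)\circ g$. Let $\delta_{Z,h}u$ be the third difference of $\sigma\mapsto u^{\exp\sigma Z}$ at the points $0,\frac h3,\frac{2h}3,h$. With a small fixed $h_0$, define
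\[
\|u\|_\cX:=\|u\|_E+\sup_{Z,\ 0<h\leqslant h_0}h^{-s}\|\delta_{Z,h}u\|_E .
\]
This norm is finite for $\ul$ and $Z\ul$.

Take $\phi\in C_0^\infty((1,2))$ with $\int\phi=1$, and put $A_h:=\prod_Z\big(1+\int\phi(\sigma)\delta_{Z,\sigma h}\,d\sigma\big)$. Then $A_hu$ is the integral of $u^g$ against a smooth density adapted to $\{|g|\lesssim h\}$. We write $u=\sum_{\lambda\geqslant\lambda_0}u_\lambda$, where $u_{\lambda_0}:=A_{1/\lambda_0}u$ and $u_\lambda:=(A_{1/\lambda}-A_{2/\lambda})u$ for dyadic $\lambda>\lambda_0$. Each function $f=\lambda^{-l}\Gamma^lu_\lambda$ is a superposition, of bounded mass, of functions $u^g$. For bounded $l$ we have more precisely
\begin{equation}\label{rep}
f=\int\Psi^g\,d\mathfrak m(\Psi,g),\qquad|g|\lesssim1/\lambda,\qquad\int\|\Psi\|_E\,d\mathfrak m\la\lambda^{-s}\|u\|_\cX .
\end{equation}
For $l=0$ and $\lambda>\lambda_0$ this follows by telescoping the product in $1-A_h$. In that case $\mathfrak m$ has bounded mass, and each $\Psi$ is $\pm\delta_{Z,h}u$ with $h\approx1/\lambda$. For $l>0$, replace each $Z$ by a difference quotient of high order with step $\lambda^{-1-\eta}$. The error is a superposition of functions $u^g$ of mass $O(\lambda^{-N})$.

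Next we localize in phase space. Let $P_{k,\kappa}$ be a smooth multiplier supported where $k/2\leqslant|\xi|\leqslant2k$ and $\xi/|\xi|$ lies in the spherical cap $\kappa$, whose centre is $\omega_\kappa$. Fix a smooth $\chi$ with $\chi(\tau)+\chi(-\tau)=1$, $\chi=0$ on $[\frac18,8]$ and $\chi=\frac12$ for large $|\tau|$. The operator $\Pi_{k,\kappa}:=\chi(D_t/k)P_{k,\kappa}$ selects the waves that travel in the directions of $\kappa$.

Given $\lambda>\lambda_0T$ and a dyadic $1\leqslant k\lesssim\lambda^{1+\eta}$, put
\[
L:=\min\{T,\lambda^{1+\eta}/k\}\gtrsim1 .
\]
Take a partition of unity by caps $\kappa$ of radius $cL/T$, with $c$ small, and set
\[
\cR_\kappa:=\{t\in I_T,\ |x-t\omega_\kappa|\leqslant CL\},\qquad\mathcal B_\kappa:=\{|X|\leqslant CT/\lambda,\ |t-x\cdot\omega_\kappa|\leqslant CL/\lambda\}.
\]
For fixed $k$ the regions $\cR_\kappa$ have bounded overlap.

\begin{lemma}\label{Lem-loc}
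Let $\lambda>\lambda_0T$ and let $f$ be as in \eqref{rep}. For $X$ with $t\in I_T$,
\[
|\partial f(X)|\la\int\Big(\fint_{|Y-X|\leqslant CT/\lambda}|P_{\leqslant1}\partial\Psi|+\sum_{k,\kappa}\mathbf 1_{\cR_\kappa}(X)\fint_{X+\mathcal B_\kappa}|\Pi_{k,\kappa}\partial\Psi|\Big)d\mathfrak m .
\]
\end{lemma}

\begin{proof}
We may assume $|x|\leqslant|t|+C$. Space-time frequencies $\zeta=(\tau,\xi)$ with $|\zeta|\gtrsim\lambda^{1+\eta}$ are negligible. Let $k_0:=C\lambda^{1+\eta}/T$ with $C$ large. Split the remaining frequencies above $k_0$ into conic boxes with $|\zeta|\approx k$ and angular radius $L/T$; there are none if $T=1$. Let $\Pi$ be the multiplier of a box and $\zeta_0$ its centre.

A generator $Z$ differs from the constant field $Z(X)$ by translations with affine coefficients that vanish at $X$. Hence, at any point $Y$,
\[
|(Z(X)\cdot\partial)^l\partial f|\lesssim\langle Y-X\rangle^l\,|\Gamma^l\partial f| ,
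\]
and each generator costs a factor $\lambda$. On the box, $Z(X)\cdot\zeta$ varies by $O(kL)$, and $kL=\lambda^{1+\eta}$. Repeated integration by parts shows that $\Pi\partial f(X)$ is negligible unless $|Z(X)\cdot\zeta_0|\lesssim kL$ for all $Z$. For the boosts and the scaling this condition reads
\[
|t\xi_0+\tau_0x|+|t\tau_0+x\cdot\xi_0|\lesssim kL .
\]
It implies $|\tau_0^2-|\xi_0|^2|\lesssim k^2L/T$. So, up to complex conjugation, $\zeta_0$ is within an angle $O(L/T)$ of a vector $(-1,\omega)$, and $|x-t\omega|\lesssim L$.

Now use \eqref{rep}. The linear part of $g$ is $1+O(1/\lambda)$, so it maps the box into a fixed dilate of itself. On that dilate, $O(1)$ of the symbols $\Pi_{k',\kappa}$ with $k'\approx k$ add up to one. The kernel of $\Pi$ is negligible outside $\mathcal B_\kappa$, and $gX-X\in\mathcal B_\kappa$ for $X\in\cR_\kappa$. This gives the terms with $k>k_0$.

The frequencies $|\zeta|\leqslant k_0$ are treated in the same way as a single box. The result is an average of $|P_{\leqslant Ck_0}\partial\Psi|$, and we write $P_{\leqslant Ck_0}\partial\Psi=P_{\leqslant1}\partial\Psi+2\operatorname{Re}\sum\Pi_{k,\kappa}\partial\Psi$. Here $L\approx T$, so $\cR_\kappa$ imposes no restriction.
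\end{proof}

On the slab $I_T$ we use the normalized norms
\[
\|f\|_{q,r}:=T^{\frac1r-\frac1q}\|f\|_{L^q(I_T;L^r)} .
\]
We also need a version adapted to $G$. Divide $I_T$ into intervals of length about $\ell T$, and define $\|f\|_{q,r,\ell}$ by replacing $\|f(t)\|_r$ with its $L^r$ mean over the interval containing $t$. These norms obey H\"older's inequality. If $q\leqslant r$, they increase with $\ell$ and dominate $\|f\|_{q,r}$. Passing from $\ell'$ to $\ell>\ell'$ costs at most $(\ell/\ell')^{(1/q-1/r)_+}$. Elements with $|g|\lesssim\ell$ act boundedly, because they move the time coordinate by $O(\ell T)$. All estimates are proved for every $T$, so we may ignore the spill into neighbouring slabs.

Fix $Z$ and put $U(\sigma):=(\partial u)(e^{\sigma Z}X)$. For $\ell\leqslant2$ define the oscillations
\[
\Omega_{0,\ell}(X):=\sup_{|\sigma|\leqslant\ell}|U|,\qquad\Omega_{l,\ell}(X):=\inf_{\deg A<l}\ \sup_{|\sigma|\leqslant\ell}|U-A|+\ell\,\Omega_{l-1,\ell}(X)\quad(l=1,2),
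\]
where $A$ runs over polynomials. We call $(q,r,\gamma)$ \emph{admissible} if $r>2$ and, with $\nu:=\frac12-\frac1r$,
\begin{equation}\label{adm}
0\leqslant\gamma-s+n\nu<\min\Big\{\frac12,\frac1q,m\nu\Big\}.
\end{equation}

\begin{lemma}\label{Lem-str}
If $(q,r,\gamma)$ is admissible and $\frac12<\gamma<l$, then
\[
\|\Omega_{l,\ell}\|_{q,r,\ell}\lesssim T^{-\beta}(T\ell)^\gamma\|u\|_\cX .
\]
If $s>m$, then $\|\partial u\|_{2,\infty}\lesssim T^{-\beta}\|u\|_\cX$.
\end{lemma}

\begin{proof}
We may assume $q\geqslant2$ and $\|u\|_\cX=1$. Write $\bar\lambda:=\lambda/T$ and $\bar k:=k/T$, and let $f$ be as in \eqref{rep}. Differentiating along the scaling (along $\partial_t$ if $T=1$), we see that the supremum of $\|\partial f(t)\|_r$ over an interval of length $T/\lambda$ is controlled by the mean, over that interval, of the same norm for functions of the same type. So it suffices to estimate such means.

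Let $\lambda\leqslant\lambda_0T$. Then \eqref{rep} gives $\|\partial f(t)\|_2\la\lambda^{-s}$. We apply Sobolev's inequality at scale $1/\lambda$, in polar coordinates for $|x|\gtrsim T$ and in the variable $x/T$ elsewhere. It gives $\|\partial f(t)\|_\infty\la\lambda^{n/2-s}T^{-m}$. Interpolating,
\begin{equation}\label{low}
\|\partial f\|_{q,r}\la T^{\frac12-s}\,\bar\lambda^{\,n\nu-s}.
\end{equation}

Let $\lambda>\lambda_0T$. On a cap of radius $\alpha$, the kernel of $e^{\pm it|D|}P_{k,\kappa}$ is $O(k^n\alpha^{n-1}\langle k\alpha^2t\rangle^{-m})$. By \cite{KT}, this operator maps $L^2$ to $L^{1/\vartheta}_tL^r_x$ with norm $\lesssim(k^n\alpha^{n-1})^\nu(k\alpha^2)^{-\vartheta}$, if $0\leqslant\vartheta\leqslant\frac12$ and $\vartheta<m\nu$. We take $\alpha\approx L/T$ and use orthogonality, (V2) and the bounded overlap of the $\cR_\kappa$. Since the boxes $\mathcal B_\kappa$ are rotations of each other, the averages only produce a common convolution in time. Thus, for $q\leqslant1/\vartheta$,
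\begin{equation}\label{cap}
\Big\|\sum_\kappa\mathbf 1_{\cR_\kappa}\fint_{X+\mathcal B_\kappa}|\Pi_{k,\kappa}\partial\Psi|\Big\|_{q,r}\la T^{\frac12}(\bar kL)^{n\nu-\vartheta}L^{-\nu-\vartheta}\|\Psi\|_E .
\end{equation}
Here $\bar kL\la\bar\lambda$. The term with $P_{\leqslant1}$ is $O(T^{1/r}\|\Psi\|_E)$ by Bernstein's inequality.

Choose $\vartheta$ strictly between the middle and the right-hand side of \eqref{adm}. For $\eta$ small, \eqref{low} and \eqref{cap} give, for all $\lambda$,
\[
\|\partial f\|_{q,r}\lesssim T^{-\beta}\bar\lambda^{-\gamma}.
\]
If $s>m$, we can take $r=\infty$ and a small $\gamma>0$ for $\lambda>\lambda_0T$. Together with \eqref{low} and $s<\frac n2$, this proves the second assertion.

Finally let $f^\sharp:=\sup_{|\sigma|\leqslant\ell}|\partial f|\circ e^{\sigma Z}$. The one-dimensional Sobolev inequality in $\sigma$ costs $(\lambda\ell)^{1/r}$ when $\lambda\ell>1$, and the change of scale from $1/\lambda$ to $\ell$ costs $(\lambda\ell)^{(1/q-1/r)_+}$. Hence
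\[
\|f^\sharp\|_{q,r,\ell}\lesssim\max\{1,\lambda\ell\}^{1/2}\,T^{-\beta}\bar\lambda^{-\gamma}.
\]
The contribution of $u_\lambda$ to $\Omega_{l,\ell}$ is at most $\min\{1,\lambda\ell\}^l$ times a finite sum of such functions $f^\sharp$. Summing in $\lambda$ finishes the proof.
\end{proof}

\subsection{The nonlinearity near its zeros}

Fix $Z$ and $h\leqslant1$. With $y(\sigma):=u_t(e^{\sigma Z}X)$, put
\[
\cD(X):=\sup_{|\sigma|\leqslant h}|y(\sigma)-y(0)|,\qquad\Theta(X):=\frac{\cD}{|u_t|+\cD}\in[0,1],
\]
and $\Theta:=0$ where $\cD=0$. The function $\Theta$ is of order one only near the zeros of $u_t$.

\begin{lemma}\label{Lem-zero}
Space-time is, up to a null set, the disjoint union of sets $S_\ell$, with $\ell\in\{h,2h,4h,\dots\}$ and $\ell\leqslant1$, such that for every $c>0$
\[
\cD\lesssim(h/\ell)^{1-\eta}\,\Omega_{2,\ell}\quad\text{on }S_\ell,\qquad
\fint_{|\sigma|\leqslant\ell}(\Theta^c\mathbf 1_{S_\ell})(e^{\sigma Z}X)\,d\sigma\lesssim(h/\ell)^{\min\{c,1\}-\eta}.
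\]
\end{lemma}

\begin{proof}
Let $c_1$ be small. Put $X$ in $S_\ell$ if $\ell$ is the smallest scale with $\Omega_{2,\ell}(X)\geqslant c_1(\ell/h)^{1-\eta}\cD(X)$.

Suppose that this inequality fails at all scales up to $\ell'$. Let $m_\ell$ be the slope of the best affine approximation of $y$ on $[-\ell,\ell]$. Then $|m_h|\geqslant\frac34\cD/h$, and $|m_{2\ell}-m_\ell|\lesssim c_1(h/\ell)^\eta\cD/h$ for $2\ell\leqslant\ell'$. So all the slopes up to scale $\ell'$ exceed $\frac23\cD/h$ in size, and
\[
|y(\sigma)-y(0)|\geqslant\frac{\cD\,|\sigma|}{2h}\qquad\text{for }h\leqslant|\sigma|\leqslant\ell'.
\]
This cannot persist up to $\ell'\approx1$, where $|y|\lesssim\Omega_{2,\ell'}\lesssim c_1\cD/h$. Hence the required scale exists.

Let $\ell>h$. Consider two points of $S_\ell$ on one orbit, both with $\Theta>\epsilon$. At each of them $|u_t|<\cD/\epsilon$. Apply the last display at the point with the larger value of $\cD$. It shows that the parameters of the two points differ by at most $4h/\epsilon$, or by more than $\ell/2$. So $\{\Theta>\epsilon\}\cap S_\ell$ meets an orbit segment of length $2\ell$ in measure $O(h/\epsilon)$. Integration in $\epsilon$ gives the second bound, which is trivial for $\ell=h$.
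\end{proof}

We have $\Omega_{2,\ell}\circ e^{\sigma Z}\lesssim\Omega_{2,2\ell}$ for $|\sigma|\leqslant\ell$. Averaging over these $\sigma$ inside the norm $\|\cdot\|_{q,r,\ell}$, we deduce that for $b,c>0$ and $q\leqslant r$
\begin{equation}\label{zero}
\|\cD^b\Theta^c\|_{q,r,h}\lesssim\sum_\ell(h/\ell)^{b+\min\{c,1/r\}-C\eta}\,\|\Omega_{2,2\ell}\|^b_{bq,br,\ell}.
\end{equation}

We apply this to $u=u^j$. Put $a^j:=F'(u_t^j)$. Then
\begin{equation}\label{para}
\Box\,\delta_{Z,h}w^{j+1}=a^j\,\partial_t\delta_{Z,h}w^j+R^j,\qquad|R^j|\lesssim\cD^p\Theta^{3-p}+\mathfrak o_h\,\widetilde\Omega,
\end{equation}
where the term $\cD^p\Theta^{3-p}$ is absent if $p=2$, and
\[
\widetilde\Omega:=\Omega_{2,h}[u^j]+\ep\,\Omega_{2,h}[Z\ul],\qquad
\mathfrak o_h:=\begin{cases}\cD^{p-1}\Theta^{2-p}+h|u_t^j|^{p-1}&\text{if }p\leqslant2,\\ |u_t^j|^{p-2}\,\Omega_{1,h}&\text{if }p>2.\end{cases}
\]
Indeed, the left-hand side of \eqref{para} is the third difference of $F(y(\sigma))$. Subtract $a^j$ times the third difference of $y$. If $|y(0)|\leqslant2\cD$, what remains is $O(\cD^p)$. Otherwise Taylor's formula bounds it by $|y(0)|^{p-3}\cD^3+|y(0)|^{p-2}\cD\,\Omega_{2,h}$. For $p=2$ it is always $O(\cD\,\Omega_{2,h})$. Finally, $\partial_t(u^{\exp\sigma Z})=c(\sigma)\cdot U(\sigma)$ with $c$ smooth and $c(0)=(1,0,\dots,0)$. So the third difference of $y$ equals $\partial_t\delta_{Z,h}w^j+O(h\widetilde\Omega)$.

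\subsection{Proof of Theorem \ref{Thm-GE} for $p<3$}

Let $p_0:=\min\{p,2\}$ and fix $s_1$ with $\max\{s,\frac52\}<s_1<p_0+1$. We assume that for all $i\leqslant j$
\begin{equation}\label{H1}
\|w^i\|_\cX\leqslant\ep,\qquad\big\||\partial w^i|^{p-1}\big\|_K\leqslant\ep^{p-1},
\end{equation}
and that there are $F_0,F_1$, depending on $i$ and supported in a fixed ball, with
\begin{equation}\label{H2}
\|F_0\|_{C^{1,p_0-1}}+\|F_1\|_{C^{0,p_0-1}}+\sup_{|t|\leqslant1}|t|^{-s_1}\Big\|\partial w^i(t)-\Big(tF_0+\frac{t^2}2F_1,\frac{t^2}2\nabla F_0\Big)\Big\|_2\leqslant\ep .
\end{equation}
This is trivial for $j=0$. We prove the same bounds for $w^{j+1}$ with $C\ep^p$ in place of $\ep$, together with \eqref{goal}. For small $\ep$ this closes the induction.

\paragraph{Step 1: the initial layer} For $|t|\leqslant1$ write $u_t^j=v_0+tv_1+O(\ep t^2)+\mathfrak r$, with $v_0=\ep u_1$, $v_1=\ep\Delta u_0+F_0$ and $\|\mathfrak r\|_2\leqslant\ep|t|^{s_1}$. By \eqref{H1} and Sobolev's embedding, $\|\mathfrak r\|_r\lesssim\ep$ whenever $n(\frac12-\frac1r)<s$. Our choice of $s$ gives
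\begin{equation}\label{num}
(p-1)(n-2s)<\tfrac65,
\end{equation}
and hence $s_1(p-1)(n-2s)<2s$. By H\"older's inequality, $\|\mathfrak r\|_{2b}^b\lesssim\ep^b|t|^{s_1-1}$ for $b=p$ and $b=p_0$. Taylor's formula for $F$ at $v_0$ now yields
\[
\|F(u^j_t)-F(v_0)-tF'(v_0)v_1\|_2\lesssim\ep^p|t|^{s_1-1}.
\]
The new coefficients $F(v_0)$ and $F'(v_0)v_1$ are $O(\ep^p)$ in the norms of \eqref{H2}, hence in $H^{s_1-1}$ and $H^{s_1-2}$. Expanding $e^{-it|D|}$ in Duhamel's formula, we obtain \eqref{H2} for $w^{j+1}$ with $C\ep^p$.

In the layer $|t|\leqslant h$, the polynomial part in \eqref{H2} contributes $O(\ep^ph^{p_0+1})$ to $\partial\delta_{Z,h}w^{j+1}$. This is seen by replacing $F_0$ and $F_1$ with their Taylor polynomials of degrees one and zero. Consequently
\begin{equation}\label{layer}
\fint_{|t|\leqslant h}\|\partial\delta_{Z,h}w^{j+1}(t)\|_2^2\,dt\lesssim\ep^{2p}h^{2s_1}.
\end{equation}

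\paragraph{Step 2: the energy estimate} For $0<\gamma<s$ consider the triple
\[
\Big(\frac{p-1}{1-\gamma/s},\ \frac{2s}\gamma,\ \gamma\Big).
\]
Here $2\nu=1-\gamma/s$ and $\gamma-s+n\nu=(n-2s)\nu$. By \eqref{num} and $n-2s<m$, the triple is admissible as soon as $(n-2s)\nu<\frac12$. This is automatic if $s>m$. If $n=6$ and $p<2$, it holds for $\gamma\geqslant0.95$, because $s>\varphi+\frac12$.

Taking $\gamma=s/p$ in Lemma \ref{Lem-str} and using \eqref{zero}, we get for $p\neq2$
\[
\|\cD^p\Theta^{3-p}\|_{1,2}\lesssim\ep^pT^{-\beta p}\sum_\ell(h/\ell)^{\min\{p+\frac12,3\}-C\eta}(T\ell)^s\lesssim\ep^pT^{-\beta p}(Th)^s .
\]
For the other part of $R^j$, take $\gamma_1<1$ close to $1$ and $\gamma_2:=s-(p_0-1)\gamma_1\in(\frac12,2)$. Estimate $\Omega_{1,h}$ with $\gamma_1$ and $\widetilde\Omega$ with $\gamma_2$. If $p\leqslant2$, use $\mathfrak o_h\lesssim\Omega_{1,h}^{p-1}$. If $p>2$, use also $\|u^j_t\|_{p-1,\infty}\lesssim\ep T^{-\beta}$. In both cases H\"older's inequality gives the same bound for $\|\mathfrak o_h\widetilde\Omega\|_{1,2}$. By \eqref{beta},
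\[
\|R^j\|_{L^1L^2}\lesssim\ep^ph^s\sum_TT^{s+\frac12-\beta p}\lesssim\ep^ph^s .
\]
Since $\|a^j\|_K\lesssim\ep^{p-1}$, property (V1), \eqref{para} and \eqref{layer} give $\|w^{j+1}\|_\cX\lesssim\ep^p$.

\paragraph{Step 3: the potential} If $s>m$, then \eqref{goal} for $w^{j+1}$ follows from the last assertion of Lemma \ref{Lem-str}, from (V3) and from $\beta(p-1)>1$. The remaining case rests on the next result, whose proof we postpone to Section \ref{Sec-ray}.

\begin{prop}\label{Prop-main}
Let $n=6$ and $\varphi<p<2$. Under the induction hypothesis there is $c>0$, independent of $\eta$, such that
\[
\|\mathbf 1_{I_T}\partial w_\lambda^{j+1}\|_K\la\ep^p\,T^{1-\beta}(T/\lambda)^c\qquad\text{for }\lambda>\lambda_0T .
\]
\end{prop}

Adding \eqref{low} with $r=\infty$ for $\lambda\leqslant\lambda_0T$, we obtain $\|\mathbf 1_{I_T}\partial w^{j+1}\|_K\lesssim\ep^pT^{1-\beta+C\eta}$. By H\"older's inequality,
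\[
\|\mathbf 1_{I_T}|f|^{p-1}\|_K\leqslant(2T)^{2-p}\|\mathbf 1_{I_T}f\|_K^{p-1}.
\]
Since $(\beta-C\eta)(p-1)>1$, both bounds in \eqref{goal} follow. \qed

\section{Estimates along light rays in the 6-d case}\label{Sec-ray}

In this section $n=6$, $\varphi<p<2$, $\beta=\varphi$ and $\varphi+\frac12<s<\frac52$. Steps 1 and 2 are available for all $w^i$ with $i\leqslant j+1$. We fix
\[
\mu:=3-\sqrt5=2(2-\varphi),\qquad\gamma_3:=\max\{\tfrac95,s-\tfrac12\}.
\]
Then
\begin{equation}\label{gain}
s+\frac\mu2>\frac52,\qquad\gamma_3+\mu>\frac52,\qquad\mu<p-\frac56,\qquad(2-p)(p-1)<1-\mu .
\end{equation}
The last inequality holds because it is an equality at $p=\varphi$. For $s$ close to $p+\frac12$, the triples
\begin{equation}\label{triples}
\Big(2(p-1),\,6(p-1),\,\frac\mu{p-1}\Big),\qquad\Big(2,\,\frac{12}5,\,\gamma_3\Big),\qquad\Big(p,\,\frac{12p}7,\,\frac{13}{5p}\Big)
\end{equation}
are admissible, with third entries in $(\frac12,2)$. For the first, \eqref{adm} reads $(\frac52-s)(p-1)<1-\mu\leqslant(3-s)(p-1)$. For the second it reads $0\leqslant\gamma_3-s+\frac12<\frac5{24}$. For the third, with $s=p+\frac12$, it reads
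\[
p^2-\tfrac52p+\tfrac72\leqslant\tfrac{13}5<\min\big\{p^2-2p+\tfrac72,\ p^2-\tfrac54p+\tfrac{49}{24}\big\},
\]
and both inequalities are strict on $[\varphi,2]$.

For $a=a^i$, $i\leqslant j$, and small $d$, put $o_d(Y):=\fint_{|g|\leqslant2d}|a(gY)-a(Y)|\,dg$. The first triple, \eqref{zero} and \eqref{gain} give
\begin{equation}\label{osc}
\|\mathfrak o_d\|_{2,6,d}+\|o_d\|_{2,6}\lesssim\ep^{p-1}T^{-1}(Td)^\mu .
\end{equation}
For the term $d|u_t|^{p-1}$ in $\mathfrak o_d$ we used $|u_t|\leqslant\Omega_{2,1}$. For $o_d$ we wrote $g$ as a product of factors $e^{\sigma Z}$ with $|\sigma|\lesssim d$, and used $|a\circ e^{\sigma Z}-a|\lesssim\mathfrak o_{Cd}$. By the invariance of Haar measure,
\begin{equation}\label{twopt}
|a(Y)-a(Y')|\lesssim o_d(Y)+o_d(Y')\qquad\text{if }Y'=gY,\ |g|\leqslant d .
\end{equation}

\subsection{Reduction to transversal waves}

Fix $Z$ and $h\approx1/\lambda$. Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and put
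\[
\psi^i:=\chi_0(t/h)\,\partial\delta_{Z,h}w^i=(\psi^i_0,\dots,\psi^i_6).
\]
The complementary part is treated by reversing time. We apply to $\psi^{i+1}$ the identity $\Box\psi_\alpha=\partial_\alpha\partial^\beta\psi_\beta+\partial^\beta(\partial_\beta\psi_\alpha-\partial_\alpha\psi_\beta)$ and use \eqref{para}. This gives
\begin{equation}\label{sys}
\Box\psi^{i+1}=\partial(a^i\psi_0^i)+\partial\cdot\mathbf R^i,\qquad|\mathbf R^i|\lesssim|R^i|+h^{-1}\mathbf 1_{|t|\leqslant h}|\partial\delta_{Z,h}w^{i+1}|,
\end{equation}
where $\partial\cdot\mathbf R^i$ denotes sums of first derivatives of the entries of $\mathbf R^i$.

In Lemma \ref{Lem-loc}, the term with $P_{\leqslant1}$ is $O(\ep^pT\lambda^{-s})$ in $L^1L^\infty$, which is acceptable. By that lemma and (V2), it remains to prove, for each $k$ and each free wave $z$ with $\|z(0)\|_2=1$, that
\begin{equation}\label{target}
\sum_\kappa\iint_{\cR_\kappa}\Big(\fint_{X+\mathcal B_\kappa}|\Pi_{k,\kappa}\psi^{j+1}|\Big)|z|^2\,dX\la\ep^pT^{1-\beta}\bar\lambda^{-c}.
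\end{equation}
Let $C_2$ be a large constant. If $k\leqslant\lambda^{C_2\eta}L$, then $(\bar kL)^{1/2}\la L$. In this case \eqref{cap} with $\nu=\vartheta=\frac12$ bounds the left-hand side of \eqref{target} by $\ep^pT^{3/2-s}\bar\lambda^{2-s}$. So we assume
\begin{equation}\label{klarge}
k>\lambda^{C_2\eta}L .
\end{equation}

We embed the caps in \eqref{target}, called \emph{base caps}, in a tree. The radii $\alpha$ of its $O(1/\eta)$ generations decrease by factors between $2$ and $\lambda^\eta$, from a small constant, through $cL/T$, down to $\alpha\approx(kT)^{-1/2}$. This is possible because $kL^2\geqslant T$. Below the base generation, $P_{k,\kappa}$ is split among the children of $\kappa$ by a smooth partition of unity, and the children inherit $\cR_\kappa$ and $\mathcal B_\kappa$.

Let $N_\kappa z$ be the part of $z$ with directions within $C_1\alpha$ of $\omega_\kappa$, where $C_1$ is large. Put $z_\kappa:=z-N_\kappa z$ for a base cap, and $z_\kappa:=N_{\hat\kappa}z-N_\kappa z$ for a smaller cap with parent $\hat\kappa$. We use $|N_{\hat\kappa}z|^2\leqslant2|N_\kappa z|^2+2|z_\kappa|^2$ in each generation. The left-hand side of \eqref{target} is then bounded by a constant times the sum over $\alpha\leqslant cL/T$ of
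\[
\mathcal I_\alpha:=\sum_{\kappa\text{ of radius }\alpha}\iint_{\cR_\kappa}\Big(\fint_{X+\mathcal B_\kappa}|\Pi_{k,\kappa}\psi^{j+1}|\Big)|z_\kappa|^2\,dX,
\]
plus the same expression for the last generation with $N_\kappa z$ in place of $z_\kappa$. By Bernstein's inequality and orthogonality, that last expression is
\[
\lesssim\ep^pT(k^6\alpha^5)^{1/2}\lambda^{-s}\la\ep^pT^{3/2-s}\bar\lambda^{7/4-s}.
\]
So we only need to estimate $\mathcal I_\alpha$, in which $z_\kappa$ is transversal to $\kappa$.

\subsection{A pointwise inequality along light rays}

For $\theta\in\mathbb S^5$ and $\rho\geqslant\lambda^\eta/k$, consider the plate
\[
\cP_{\theta,\rho}:=\{|x\cdot\theta|\leqslant1/k,\ |x-(x\cdot\theta)\theta|\leqslant(\rho/k)^{1/2}\},\qquad|\cP_{\theta,\rho}|\approx\rho^{5/2}k^{-7/2}.
\]
We say that a multiplier $P$ has \emph{direction $\theta$ and length $\rho$} if its symbol is a bump function adapted to $\{k/4\leqslant|\xi|\leqslant4k,\ |\xi/|\xi|-\theta|\lesssim(k\rho)^{-1/2}\}$. On this set $|\xi|-\theta\cdot\xi$ is a symbol of size $1/\rho$. So for $|t|\lesssim\rho$ the kernel of $e^{-it|D|}P$ is bounded by an $L^1$-normalized, rapidly decaying bump on $t\theta+\cP_{\theta,\rho}$. For such a $P$, write $\Pi:=\chi(D_t/k)P$ and
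\[
\phi^i:=\Pi\psi^i,\qquad e^i:=\big(\Pi\mathbf R^i,\,[\Pi,a^i]\psi_0^i\big),\qquad
|\phi|:=\sum_{i\leqslant j+1}2^{i-j}|\phi^i|,\qquad|e|:=\sum_{i\leqslant j}2^{i-j}|e^i| .
\]

\begin{lemma}\label{Lem-tr}
Let $0\leqslant t-t_1\lesssim\rho$. Let $\mathcal T$ be the tube of all $(t',x')$ such that $t'$ is within $\lambda^{\eta^2}/k$ of $[t_1,t]$ and $x'\in x-(t-t')\theta+\lambda^{\eta^2}\cP_{\theta,\rho}$. Let $\mathcal T_1$ be its section at time $t_1$. Then
\[
|\phi|(t,x)\lesssim\frac1{|\cP_{\theta,\rho}|}\Big(\int_{\mathcal T_1}|\phi|+\iint_{\mathcal T}|e|\Big).
\]
\end{lemma}

\begin{proof}
Apply $\Pi$ to \eqref{sys}. The operator $\partial_t-i|D|$ is elliptic on the support of $\Pi$. Dividing by it, we get
\[
(\partial_t+i|D|)\phi^{i+1}=Q(a^i\phi_0^i,e^i),
\]
where $Q$ is linear, and its entries have symbols $\zeta_\alpha/(\tau-|\xi|)$ times a slightly enlarged cutoff. For $|t'|\lesssim\rho$, the kernel of $e^{-it'|D|}Q$ is bounded by $\delta_0(t)+k\langle kt\rangle^{-N}$ times a fixed normalized bump on $\cP_{\theta,\rho}$, translated by $t'\theta$. By (V3), the integrals of $|a^i|$ on lines with velocity $\theta$ are $O(\ep^{p-1})$.

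Let $m_l^i$ be the supremum of $|\phi^i|$ over the tube defined with $l\lambda^{\eta^2/2}$ in place of $\lambda^{\eta^2}$. For $l\leqslant\log^2\lambda$, Duhamel's formula from time $t_1$ gives
\[
m_l^{i+1}\leqslant C\ep^{p-1}m_{l+1}^i+\frac C{|\cP_{\theta,\rho}|}\Big(\int_{\mathcal T_1}|\phi^{i+1}|+\iint_{\mathcal T}|e^i|\Big),
\]
with $C$ independent of $\lambda$. Take $C\ep^{p-1}\leqslant\frac14$, multiply by $2^{i+1-j}$ and sum in $i$, recalling that $\phi^0=0$. The weighted sum at level $l$ is then at most half the sum at level $l+1$, plus the two integrals. After $\log^2\lambda$ iterations the remainder is negligible, since $|\phi^i|\lesssim\lambda^C\ep^p$ everywhere.
\end{proof}

We now follow $\Pi_{k,\kappa}\psi$ backwards in time from a point $X\in\cR_\kappa$ with time coordinate $t$, in $O(1/\eta)$ steps. Each step loses only $\lambda^{C\eta^2}$, from the measure of $\mathcal T_1$, so the total loss is $\lambda^{C\eta}$.

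\emph{Near steps.} Choose lengths $\rho_1<\rho_2<\dots$ ending at $T/8$, with $\rho_1=\min\{\lambda^\eta/(k\alpha^2),T/8\}$ and consecutive ratios at most $\lambda^\eta$. In the $l$-th step we split the current multiplier smoothly into multipliers of length $\rho_l$. To each we apply Lemma \ref{Lem-tr} between the times $t-\rho_{l-1}$ and $t-\rho_l$, where $\rho_0:=0$. Each multiplier has the form $P'P_{k,\kappa}$, where $P'$ has length $\rho_l$. Its commutator is
\begin{equation}\label{comm}
[P'\Pi_{k,\kappa},a]\psi_0=P'[\Pi_{k,\kappa},a]\psi_0+[P',a]\,\Pi_{k,\kappa}\psi_0 .
\end{equation}
For these steps we write $T':=T$ and $\rho:=\rho_l$.

\emph{Far steps.} We keep each direction $\theta$ of the last near step, and continue down to $t=-1$, where $\phi$ is negligible because $\psi=0$ for $t<-h$. We use time intervals on which $\lambda^{-\eta}T'\lesssim1+|t|\lesssim T'$, with $T'$ decreasing from $T$ to $1$. On each interval we take a multiplier of direction $\theta$ and length $T'$ that equals one on the support of the previous multiplier. The previous $|\phi|$ is then bounded by an average of the new $|\phi|$ over the previous plate, and we apply Lemma \ref{Lem-tr} to the new one. For these steps we write $\rho:=T$.

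A change of direction by $(k\rho_l)^{-1/2}$ over the length $\rho_l$ displaces a point only within the corresponding plate. Hence all tubes of a given step and direction $\theta$ lie in $X-B_\theta$, where
\[
B_\theta:=\{(t',x'):\ t'\in J,\ x'\in t'\theta+\lambda^{C\eta}\cP_{\theta,\rho}\}
\]
and $J$ is the range of elapsed times in that step. In a far step we average over the wide plate of the last near step, and the later plates are thinner. So in every step the source is integrated against a kernel $\la|\cP_{\theta,\rho}|^{-1}\mathbf 1_{B_\theta}$. The average over $\mathcal B_\kappa$ and the kernels of the multipliers in $e$ are absorbed by enlarging $B_\theta$ slightly.

The directions $\theta$ lie within $C\alpha$ of $\omega_\kappa$ and are essentially $(k\rho)^{-1/2}$-separated. Moreover $\rho\la t'$ on $J$, unless $k\alpha^2\rho\la1$, in which case there are $\la1$ directions. Let $\cC_\kappa$ be the union of the $B_\theta$ over all $\theta$ within $C\alpha$ of $\omega_\kappa$. Then $\sum_\theta\mathbf 1_{B_\theta}\la\mathbf 1_{\cC_\kappa}$.

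It remains to bound the commutators. A point $Y=(t',y)\in X-B_\theta$ satisfies $|y-t'\theta|\la L$. Displace it by $\la1/k$ in time and in the direction $\theta$, and by a length $l\la L$ orthogonally to $\theta$. This displacement is realized by some $g$ with
\[
|g|\la l\min\{1,L/T'\}+1/k .
\]
Indeed, a translation suffices if $T'\la L$. Otherwise we rotate through the angle $l/|t'|$ and correct by a translation of size $\la lL/T'+1/k$. By \eqref{twopt} and the Cauchy--Schwarz inequality, the integral of each commutator over $X-B_\theta$ is
\[
\la\|o_d\|_{L^2(X-B_\theta)}\|f\|_{L^2(X-B_\theta)} .
\]
With $\bar\alpha:=\alpha T\lesssim L$, the pairs $(d,f)$ are as follows, each $d$ being multiplied by $\lambda^{C\eta}$:
\begin{align*}
&\text{near steps, first term of \eqref{comm}:}&&d_1=L/(k\bar\alpha),&&f=\psi^i;\\
&\text{near steps, second term of \eqref{comm}:}&&d_2=L(kT)^{-1/2},&&f=\Pi_{k,\kappa}\psi^i;\\
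&\text{far steps:}&&d_3=\min\{1,L/T'\}(T'/k)^{1/2},&&f=\psi^i .
\end{align*}
All three distances lie between $c/k$ and $C(L/k)^{1/2}$, so they are small by \eqref{klarge}.

Now multiply by $|z_\kappa(X)|^2$, integrate over $\cR_\kappa$, sum over $\theta$ and $\kappa$, and use the Cauchy--Schwarz inequality once more. For a given step define
\[
M_\kappa(Y):=k\alpha^2\iint_{Y+\cC_\kappa}\mathbf 1_{\cR_\kappa}|z_\kappa|^2,\qquad M:=\sum_\kappa M_\kappa .
\]
We conclude that $\mathcal I_\alpha$ is $\la$ the maximum, over the steps and over $i\leqslant j$, of
\begin{equation}\label{master}
\frac{k^{5/2}}{\rho^{5/2}\alpha^2}\bigg(\iint M|\mathbf R^i|+\sum_{(d,f)}\Big(\iint Mo_d^2\Big)^{\frac12}\Big(\sum_\kappa\iint M_\kappa|f|^2\Big)^{\frac12}\bigg).
\end{equation}
The integrals extend over the times of the step. Up to factors $\lambda^{C\eta}$, we may treat these times as one slab $I_{T'}$.

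\subsection{Flux through light cones}

Put $\cV:=\alpha^7\rho^6$ and $\ell_0:=\alpha^2\rho/L$, and let $M^\ell:=\sup_{|\sigma|\leqslant\ell}M\circ e^{\sigma Z}$ for $0\leqslant\ell\leqslant1$.

\begin{lemma}\label{Lem-flux}
We have
\[
\text{\rm(a)}\quad M\la1,\qquad\qquad\text{\rm(b)}\quad\sup_t\int M^\ell(t,x)\,dx\la\cV\,(1+\ell/\ell_0).
\]
In a near step we also have
\[
\text{\rm(c)}\quad\sum_\kappa\iint M_\kappa|\Pi_{k,\kappa}\psi^i|^2\la\ep^2\rho\,\lambda^{-2s}.
\]
\end{lemma}

\begin{proof}
Rotate so that $\omega_\kappa=e_1$, and introduce new coordinates by
\[
t-x_1=\alpha^2\rho\,(t'-x_1'),\qquad t+x_1=\rho\,(t'+x_1'),\qquad x^\perp=\alpha\rho\,x'^\perp .
\]
This map is a boost followed by a dilation, with Jacobian $\rho\cV$. A free wave $f$ becomes a free wave $f'$, and $\|f'\|_2^2\leqslant\cV^{-1}\|f\|_2^2$, because the boost multiplies $|\xi|$ by at least $\alpha$. The stereographic coordinate $\omega^\perp/(1+\omega_1)$ of a direction is divided by $\alpha$. So in the new coordinates it is $O(1)$ for directions within $C\alpha$ of $\omega_\kappa$, and $\gtrsim C_1$ for the directions of $z_\kappa$. For $C_1$ large the two sets of directions are separated, and so are their first components.

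Let $S$ be the part of the cone $t'=|x'|$ with directions in the first set, and let $f'$ have directions in the second. We claim that
\begin{equation}\label{trace}
\int_S|f'|^2\lesssim\|f'\|_2^2 .
\end{equation}
The energy flux through the cone gives this bound for $(\partial_t+\hat x\cdot\nabla)|D|^{-1}f'$, where $\hat x=x'/|x'|$. On $f'$ this operator has the symbol $-i(1-\hat x\cdot\hat\xi)$. Its reciprocal is smooth on the product of the two sets, so it is a rapidly convergent sum of products $a(\hat x)b(\hat\xi)$. This proves \eqref{trace}.

To localize \eqref{trace}, multiply $f'$ by a Schwartz bump at scale $\lambda^{-\eta}$ with compact Fourier support. The product is an $L^2$ superposition of modulated free waves, with modulations $O(\lambda^\eta)$. Those of its frequencies that exceed $C\lambda^\eta$ keep the separation of directions, and the others are handled by Bernstein's inequality. Hence the integral of $|f'|^2$ over a subset of $S$, or of a translate of $S$, is $\la$ its integral over a small space-time neighbourhood of that subset.

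Suppose that $k\alpha^2\rho\geqslant\lambda^{C\eta}$ with $C$ large. On $B_\theta$ we have $|t^2-|x|^2|\la\rho/k$ and $\rho\la t$. So in the new coordinates $\cC_\kappa$ is covered by translates of a bounded part of $S$, filling a thickness $\la(k\alpha^2\rho)^{-1}$. Returning to the old coordinates, we obtain
\begin{equation}\label{mass}
M_\kappa(Y)\la\frac1\rho\iint_{Y+\mathcal Q_\kappa}\mathbf 1_{\cR_\kappa^*}|z_\kappa|^2 .
\end{equation}
Here $\mathcal Q_\kappa$ is the preimage of a ball of radius $\lambda^{C\eta}$. The set $\cR_\kappa^*$ is a fixed enlargement of $\cR_\kappa$, still with bounded overlap among base caps. If $k\alpha^2\rho\la1$, then \eqref{mass} is trivial.

(a) By \eqref{mass}, $M_\kappa\la\|z_\kappa\|_2^2$. Below the base generation, $\sum_\kappa\|z_\kappa\|_2^2\la1$. For the base generation and a near step, only $\la1$ of the $M_\kappa(Y)$ are nonzero, since $|y-t\omega_\kappa|\la L$ on their supports and $1+|t|\approx T$.

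For the base generation and a far step, write $z_\kappa$ as the telescoping sum of the pieces $N_{\hat\kappa'}z-N_{\kappa'}z$. Here $\kappa'$ runs over $\kappa$ and its ancestors, and $N_{\hat\kappa'}z:=z$ for the first generation. The regions $\cR_\kappa$ have bounded overlap, and $\cC_\kappa\subset\cC_{\kappa'}$. So $M(Y)$ is $\la$ the sum over all $\kappa'$ of
\[
k\alpha^2\iint_{Y+\cC_{\kappa'}}|N_{\hat\kappa'}z-N_{\kappa'}z|^2 .
\]
The proof of \eqref{mass}, applied to the larger cap $\kappa'$, bounds this by $\|N_{\hat\kappa'}z-N_{\kappa'}z\|_2^2$, up to $\lambda^{C\eta}$. Orthogonality gives (a).

(b) Where $|x-t\omega_\kappa|\la L$ and $|t|\lesssim T$, we have $|Z(t-x\cdot\omega_\kappa)|\la L$ and $|Z|\la T$. Also $\ell_0T\lesssim\alpha\rho$. So the flow for a parameter length $\ell_0$ moves such points within a slight enlargement of $\mathcal Q_\kappa$. Therefore $M^\ell$ is bounded by a sum of $O(1+\ell/\ell_0)$ functions $\bar M\circ e^{\sigma Z}$, where $\bar M$ is the sum over $\kappa$ of the right-hand sides of \eqref{mass}, with enlarged boxes.

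It suffices to integrate $\bar M$ over a uniformly spacelike hyperplane. Such a hyperplane meets a translate of $\mathcal Q_\kappa$ in measure $\la\cV$. Hence the integral is $\la\cV/\rho$ times the integral of $\sum_\kappa\mathbf 1_{\cR^*_\kappa}|z_\kappa|^2$ over a slab of thickness $\la\rho$ around the hyperplane. This sum is dominated by a sum of squares of free waves whose squared $L^2$ norms add up to $\la1$. That proves (b).

(c) Let $f$ be a free wave with directions in $\kappa$. In the new coordinates, $f'$ and $z_\kappa'$ have separated velocities in the direction $x_1'$. Take Fourier transforms in the transversal variables, and use the change of variables $(\xi_1,\tilde\xi_1)\mapsto(\xi_1+\tilde\xi_1,|\xi|+|\tilde\xi|)$, whose Jacobian is $\gtrsim1$. Plancherel's theorem gives, uniformly in $(t_0,y_0)$,
\[
\iint\|z_\kappa'(t+t_0,y+y_0,\cdot)\|_2^2\,\|f'(t,y,\cdot)\|_2^2\,dy\,dt\lesssim\|z'_\kappa\|_2^2\|f'\|_2^2 .
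\]
With \eqref{mass}, this yields
\[
\iint M_\kappa|f|^2\la\rho^{-1}(\rho\cV)^2\cV^{-2}\|f\|_2^2=\rho\,\|f\|_2^2 .
\]
We sum over $\kappa$ by orthogonality and pass to $V$ by (V2).

The components of $\psi^i$ are sums of multipliers of order zero applied to $W$ and $\overline W$, where $\|W\|_V\lesssim\ep\lambda^{-s}$. The bound just proved handles $W$, since $\chi(D_t/k)$ is an average of time translations. On the support of $\Pi_{k,\kappa}$, the function $\overline W$ is at distance $\gtrsim k$ from its own cone. So it is handled by (V4), (a) and $1/k\leqslant\rho$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop-main}}

We estimate \eqref{master}. Put $\bar\rho:=\rho/T$ and $\bar T:=T'/T\lesssim1$, and recall that $\bar\alpha\lesssim L$, $1\lesssim L$ and $\bar kL\la\bar\lambda$. We have
\[
\frac{k^{5/2}}{\rho^{5/2}\alpha^2}=\frac{T^2\,\bar k^{5/2}}{\bar\rho^{5/2}\bar\alpha^2},\qquad T'\cV=\bar T\bar\alpha^7\bar\rho^6 .
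\]
By Lemma \ref{Lem-flux} (a), (b) and H\"older's inequality, with the norms taken on $I_{T'}$,
\begin{equation}\label{hold}
\iint M^\ell|f|^b\la\big(T'\cV(1+\ell/\ell_0)\big)^{1-b/r}\|f\|_{b,r}^b .
\end{equation}
We shall also use $T'^{-\beta p}\leqslant T'^{-1-\beta}$. All the bounds below are for the contribution to \eqref{master} divided by $\ep^pT^{1-\beta}$.

\paragraph{The remainder} Suppose that a part of $\mathbf R^i$ satisfies
\[
\|\cdot\|_{1,12/7}\lesssim\ep^pT'^{-1-\beta}(T'/\lambda)^\gamma\qquad\text{for some }\gamma>\tfrac52 .
\]
In \eqref{hold} we then have $1-b/r=\frac5{12}$, and the powers of $\bar\rho$ cancel. The contribution is
\begin{equation}\label{first}
\la\bar k^{5/2}\bar\alpha^{11/12}\bar\lambda^{-\gamma}\,\bar T^{\gamma-\beta-7/12}\la\bar\lambda^{5/2-\gamma}.
\end{equation}
This applies to the layer term in \eqref{sys}, with $T'=1$ and $\gamma=s_1$, by \eqref{layer} and the compact support. It applies to $\mathfrak o_h\widetilde\Omega$, with $\gamma=\mu+\gamma_3$, by \eqref{osc} and the second triple in \eqref{triples}.

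For the remaining part of $R^i$, average along orbits and apply Lemma \ref{Lem-zero}. Since $3-p>1$,
\[
\iint M\,\cD^p\Theta^{3-p}\lesssim\sum_\ell(h/\ell)^{p+1-C\eta}\iint M^\ell\,\Omega_{2,2\ell}^p .
\]
For $\ell\leqslant\ell_0$ we use the third triple in \eqref{triples}. Because $\frac{13}5<p+1$, the sum over these $\ell$ is bounded by \eqref{first} with $\gamma=\frac{13}5$.

For $\ell>\ell_0$ we use the triple $(p,2p,s/p)$ from Step 2, and the identity $T'\cV\ell/\ell_0=\bar\alpha^5\bar\rho^5L\,T'\ell$. Because $s+\frac12<p+1$, the sum over these $\ell$ contributes
\[
\la\bar k^{5/2}(\bar\alpha L)^{1/2}\,\bar T^{-1-\beta}\sum_\ell(h/\ell)^{p+1-C\eta}(T'\ell)^{s+\frac12}
\la\bar\lambda^{2-s}\,\bar T^{s-\frac12-\beta}\lesssim\bar\lambda^{2-s}.
\]

\paragraph{The commutators} For $d_1$ we have $Td_1=L/(\bar k\bar\alpha)$. We use \eqref{osc} for $o_d$, and $|\psi^i|\lesssim\Omega_{2,h}[w^i]$ with the second triple in \eqref{triples}. The total exponent of $T\cV$ is $\frac13+\frac1{12}=\frac5{12}$. Since $\mu<\frac{11}{12}$, the contribution is
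\[
\la\bar k^{5/2}\bar\alpha^{11/12}\Big(\frac L{\bar k\bar\alpha}\Big)^\mu\bar\lambda^{-\gamma_3}\lesssim\bar k^{5/2-\mu}L^{11/12}\bar\lambda^{-\gamma_3}\la\bar\lambda^{5/2-\mu-\gamma_3}.
\]

For $d_2$ we have $Td_2=L\bar k^{-1/2}$. We use \eqref{osc} and Lemma \ref{Lem-flux} (c), noting that $\rho^{1/2}\lambda^{-s}\leqslant\bar\rho^{1/2}T^{-\beta}\bar\lambda^{-s}$. The powers of $\bar\rho$ cancel again, as $-\frac52+2+\frac12=0$. The contribution is
\begin{equation}\label{last}
\la\bar k^{5/2-\mu/2}\,\bar\alpha^{1/3}L^\mu\,\bar\lambda^{-s}\la\bar\lambda^{5/2-\mu/2-s}.
\end{equation}

For $d_3$ we have $\bar\rho=1$ and $T'd_3\leqslant L(\bar T/\bar k)^{1/2}$. We use \eqref{osc}, Lemma \ref{Lem-flux} (a), and
\[
\|\psi^i\|_{2,2}\lesssim\ep\,T'^{1/2}\lambda^{-s}\leqslant\ep\,T'^{-\beta}(\bar T/\bar\lambda)^s .
\]
The result is \eqref{last} multiplied by $\bar T^{s+\mu/2-\beta-2/3}\lesssim1$.

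By \eqref{gain}, every exponent of $\bar\lambda$ obtained above is negative and independent of $\eta$. This proves \eqref{target}, and with it Proposition \ref{Prop-main} and Theorem \ref{Thm-GE}. \qed

\end{document}
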